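\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}

\title[Commuting Hamiltonians without the Bethe Ansatz]{Commuting Hamiltonians for Limit Shapes of the Six Vertex Model without the Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Reshetikhin and Sridhar that the Hamiltonians of the limit shape equation for the 6-vertex model on a cylinder Poisson commute. It uses the Yang-Baxter equation, the Perron-Frobenius theorem and convexity in place of the Bethe ansatz. The density of the bracket $\{H_u,H_v\}$ turns out to be the total derivative of a free energy with spectral parameter $v-u$.
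\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Limit shapes of lattice models with a height function are described by a variational problem for the surface tension $\sigma$, see \cite{CKP}\cite{Sh}\cite{PR}. For the 6-vertex model on a cylinder, the Euler-Lagrange equation is a Hamiltonian system. The density $\tau_u$ of its Hamiltonian $H_u$ is a partial Legendre transform of $\sigma$, and it depends on the spectral parameter $u$. Reshetikhin and Sridhar \cite{RS} showed that $\{H_u,H_v\}=0$, so that the equation has infinitely many conserved quantities.

Their proof reduces the claim to the statement that the Hessian determinant of $\sigma$ does not depend on $u$. This statement is taken from the Bethe ansatz computations of Noh and Kim \cite{NK}. Keating, Reshetikhin and Sridhar \cite{KRS} wrote out the analysis of the integral equations involved and extended the result to inhomogeneous weights. That analysis assumes two conjectures on the Bethe roots of the largest eigenvalue. Bufetov and Obukhov \cite{BO} recently proved them for square ice in a range of densities and fields. A remark in \cite{RS} announces a more direct link between commuting transfer matrices and commuting Hamiltonians, and Sridhar and Suris \cite{SS} develop such a link in Lagrangian mechanics, starting from commuting actions.

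The main result of this paper is an elementary proof of the theorem of \cite{RS}, for all $\Delta$. It needs no information about Bethe roots and no variational principle. We show that the maps $\phi_u=(\pa_2\tau_u,\pa_1\tau_u)$ satisfy the composition law
\begin{equation}\label{eq:law}
\phi_v=\phi_{v-u}\circ\phi_u .
\end{equation}
By the chain rule, the density of $\{H_u,H_v\}$ is then a total derivative. To prove (\ref{eq:law}) we take a lattice with two kinds of columns and two kinds of rows, and compute its free energy twice: mixing the columns first, and mixing the rows first.

Inhomogeneous lattices with commuting transfer matrices are due to Baxter \cite{Ba1}. Lemma \ref{lem:limit} is a standard kind of statement, and its proof adapts the tiling and ``washboard'' arguments used for random surfaces \cite{CKP}\cite{Sh}. Comparing two orders of mixing is familiar from the theory of laminated materials \cite{Mi}. We have not seen (\ref{eq:law}) stated before, but it agrees with the Bethe ansatz formulas of \cite{BO}\cite{Bu}, where the two slopes are values of one function at shifted arguments.

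The paper is organized as follows. Section \ref{sec:model} fixes notation. In Section \ref{sec:limit} we compute the effect of mixing columns or rows on the free energy. Section \ref{sec:ham} contains the proofs of (\ref{eq:law}) and of the theorem. A lemma on saddle points and the case $\Delta\geq1$, $b>a$ are in the appendices.

\section{The 6-vertex model}\label{sec:model}

\subsection{States and height functions}
A state assigns a spin $\eta=\pm\frac12$ to each edge of the square lattice, so that the west, south, east and north edges of every vertex satisfy $\eta_W+\eta_S=\eta_E+\eta_N$. The weight of the vertex is
\[
a \ \text{ if all four spins agree},\quad
b \ \text{ if } \eta_W=\eta_E\neq\eta_S=\eta_N,\quad
c \ \text{ if } \eta_W=\eta_N\neq\eta_S=\eta_E .
\]
In magnetic fields $(p,q)$ this weight is multiplied by $e^{p\eta_N+q\eta_E}$.

The height function of a state on the plane is defined on faces. It increases by $\eta$ when we cross a horizontal edge upwards or a vertical edge leftwards. Any function on faces that changes by $\pm\frac12$ across each edge comes from a state. A vertex has type $b$ exactly when its southwest and northeast faces have different heights.

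\subsection{Commuting transfer matrices}\label{sec:transfer}
Fix $\Delta=(a^2+b^2-c^2)/2ab$. We write Baxter's parametrization in a form valid for all $\Delta$:
\[
a(u)=\cosh \kappa u+\Delta\, b(u),\qquad b(u)=\frac{\sinh \kappa u}{\kappa},\qquad c=1,\qquad \kappa^2=\Delta^2-1,
\]
with $b(u)=u$ if $\kappa=0$. Let $u_*\in(0,\infty]$ be the first positive zero of $a$. As $u$ runs over $(0,u_*)$ we obtain, up to a common factor, all positive weights if $\Delta<1$, and those with $a>b$ if $\Delta\geq1$. The remaining weights are treated in Appendix \ref{app:branch}.

Give the columns parameters $u_i$ and the rows parameters $w_j$, both periodic, and use the parameter $u_i-w_j\in[0,u_*)$ at the vertex $(i,j)$. Thus $a,c>0$ and $b\geq0$ at every vertex. Let $R(u)$ be the matrix of vertex weights from $(\eta_W,\eta_S)$ to $(\eta_E,\eta_N)$ in zero field, and let $D=\mathrm{diag}(e^{p/2},e^{-p/2})$. For $q=0$, the transfer matrix of a closed column with $N$ vertices is
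\[
T(u)=\Tr_0\prod_{j=1}^N D_0R_{0j}(u-w_j).
\]
It preserves the subspace $V_\xi\subset(\CC^2)^{\otimes N}$ of states with mean spin $\xi$. The matrix $R$ satisfies the Yang-Baxter equation and commutes with $D\otimes D$, which gives \cite{Ba1}\cite{Ba}
\begin{equation}\label{eq:commute}
[T(u),T(v)]=0\qquad\text{for all } u,v,\ p \text{ and } w_1,\dots,w_N .
\end{equation}
If $b>0$ at all vertices of the column, then $T(u)$ is irreducible on $V_\xi$. Indeed, it has a positive entry for moving any one spin $+\frac12$ up to a neighboring row with spin $-\frac12$.

Reflection in the diagonal exchanges columns with rows and $p$ with $q$. It produces a lattice of the same kind, with column parameters $-w_j$ and row parameters $-u_i$. So these facts hold for rows as well.

\section{The thermodynamic limit}\label{sec:limit}

\subsection{The free energy on a torus}
Let $Z_{MN}$ be the partition function of the torus with $M$ columns and $N$ rows. All sizes are multiples of the periods of the weights, and in limits they run through the factorials. (In \cite{RS} the limit is assumed to exist for all sizes, so this gives the same function.) The free energy, the surface tension and the Hamiltonian density are
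\begin{gather*}
f(p,q)=\lim_{M,N\to\infty}\frac{\log Z_{MN}}{MN},\qquad \sigma(s,t)=\sup_{p,q}\big(ps+qt-f(p,q)\big),\\
\tau(p,\xi)=\max_s\big(ps-\sigma(s,\xi)\big)=\inf_q\big(f(p,q)-q\xi\big).
\end{gather*}
The function $f$ is convex, and $\sigma=+\infty$ outside $[-\frac12,\frac12]^2$. We consider $\tau$ on the strip $\RR\times[-\frac12,\frac12]$. It is convex in $p$, and concave and continuous in $\xi$.

Let $m$ be the period of the columns and $\Lambda_N(p,\xi)$ the spectral radius of $T(u_1)\cdots T(u_m)$ on $V_\xi$. The next lemma uses only that the weights are periodic, with $a,c>0$ and $b\geq0$.

\begin{lemma}\label{lem:limit}
The limit $f$ exists, $\tau$ is finite on the strip, and for rational $|\xi|<\frac12$
\[
\tau(p,\xi)=\lim_{N\to\infty}\frac{\log\Lambda_N(p,\xi)}{mN}.
\]
\end{lemma}

\begin{proof}
Fix $p$ and call an $M\times N$ rectangle a cell. Consider boundary conditions that agree on opposite sides of the cell and have mean spin $\xi$ on its left side. Let $e^{MNg_{MN}(\xi)}$ be the largest of the corresponding partition functions at $q=0$. Tiling by cells shows that $g_{MN}$ does not decrease when $M$ or $N$ is replaced by a multiple. So for rational $\xi$ it has a limit $g(\xi)=\sup g_{MN}(\xi)$, which can also be computed by letting $M\to\infty$ first. The function $g$ is bounded, since for $M=N$ there is always such a state with no vertices of type $b$. There are at most $2^{M+N}$ boundary conditions, and a trace of powers of a nonnegative matrix grows as the spectral radius along the factorials. Hence
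\[
f(p,q)=\sup_\xi\big(g(\xi)+q\xi\big),\qquad g(\xi)=\lim_{N\to\infty}\frac{\log\Lambda_N(p,\xi)}{mN}.
\]
Thus $\tau(p,\cdot)$ is the closed concave envelope of $g$, and it remains to show that $g$ is concave.

Let $\xi=\theta\xi_1+(1-\theta)\xi_2$, with $\xi_1>\xi_2$ and $0<\theta<1$ rational, and fix $M,N$ for which both $g_{MN}(\xi_i)$ are finite. For $i=1,2$ take a state of the cell with positive weight and the best boundary condition for $\xi_i$, and repeat it over the plane. Let $h_i$ be its height function, normalized so that $d=h_1-h_2$ takes integer values. A vertical shift by one cell increases $d$ by $B=(\xi_1-\xi_2)N$, and a horizontal shift changes it by a fixed integer. For large $k$ with $\theta k\in\ZZ$, let $\varphi:\ZZ\to\ZZ$ have periodic increments, namely $\theta kB$ ones followed by $(1-\theta)kB$ zeros. Put
\[
h=h_2+\varphi(h_1-h_2).
\]
Across an edge $d$ changes by at most $1$, so $h$ changes as $h_1$ does or as $h_2$ does. Hence $h$ is a height function. It has no vertex of type $b$ where neither $h_1$ nor $h_2$ has one, so all its vertices have positive weight. Its state has periods $kBM$ and $kN$, and mean horizontal spin $\xi$.

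The oscillation of $d$ on a cell is bounded independently of $k$. So in each vertical stack of $k$ cells, $h-h_1$ is constant on $\theta k+O(1)$ cells, and $h-h_2$ is constant on $(1-\theta)k+O(1)$ others. Sum over all states in these cells, keeping their boundary spins, and leave the remaining $O(1)$ cells of each stack unchanged. We get
\[
g(\xi)\geq g_{kBM,\,kN}(\xi)\geq\theta\, g_{MN}(\xi_1)+(1-\theta)\,g_{MN}(\xi_2)-O(1/k).
\]
Now let $k\to\infty$, and then $M,N\to\infty$.
\end{proof}

We write $\sigma_u$ and $\tau_u$ for the homogeneous model with parameter $u$. For $u=0$ the matrix $R$ is the permutation, and $T(0)$ acts on $V_\xi$ as $e^{pN\xi}$ times a cyclic shift. Therefore
\begin{equation}\label{eq:tau0}
\tau_0(p,\xi)=p\,\xi .
\end{equation}

\subsection{Mixing columns and mixing rows}
For a function of $z=(z_1,z_2)$ we write
\[
\val F=\sup_{z_2}\,\inf_{z_1}F(z_1,z_2),
\]
where $z$ runs over the domain of $F$.

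\begin{proposition}\label{prop:mix}
\begin{enumerate}[a)]
\item Let the columns be of two kinds, in the proportion $1:\eps$, with $b>0$ everywhere on the columns of at least one kind. Let $\tau'$ and $\tau''$ belong to the lattices with the same rows and with only the first or only the second kind of column. Then
\[
(1+\eps)\,\tau=\tau'+\eps\,\tau''.
\]
\item Make the same assumptions with rows in place of columns, in the proportion $1:\beta$. Then for any points $X,Y$ of the strip
\[
(1+\beta)\,\tau\Big(\frac{X+\beta Y}{1+\beta}\Big)=\val\big[\tau'(X-\beta z)+\beta\,\tau''(Y+z)\big].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
a) One of the two transfer matrices is irreducible on $V_\xi$. By (\ref{eq:commute}), its Perron-Frobenius vector is an eigenvector of the other. A positive eigenvector of a nonnegative matrix belongs to the spectral radius. So the spectral radii multiply, and the claim follows from Lemma \ref{lem:limit} and continuity in $\xi$.

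b) By a) for the reflected lattice, the Legendre transforms of $\sigma,\sigma',\sigma''$ in the variable $t$ satisfy the same linear relation, with $\beta$ for $\eps$. The Legendre transform exchanges sums and infimal convolutions \cite[Theorem 16.4]{Ro}, so
\[
(1+\beta)\,\sigma(s,\xi)=\min_{\xi'+\beta\xi''=(1+\beta)\xi}\big[\sigma'(s,\xi')+\beta\,\sigma''(s,\xi'')\big].
\]
Transforming in $s$ for fixed $\xi',\xi''$ by the same rule, we obtain
\[
(1+\beta)\,\tau(p,\xi)=\sup_{\xi'+\beta\xi''=(1+\beta)\xi}\ \ \inf_{p'+\beta p''=(1+\beta)p}\big[\tau'(p',\xi')+\beta\,\tau''(p'',\xi'')\big].
\]
No closure is needed here, because the infimum is a convex function of $p$ that is either finite everywhere or identically $-\infty$. This is the required formula.
\end{proof}

\section{The Hamiltonian Framework and Commuting Hamiltonians}\label{sec:ham}

\subsection{The Hamiltonians}
The phase space of \cite{RS} consists of pairs of smooth functions $p(y),h(y)$ with $p$ and $\pa_yh$ periodic of period $L$. The bracket and the Hamiltonians are
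\[
\{h(y),p(y')\}=\delta(y-y'),\qquad H_u=\int_0^L\tau_u\big(p(y),\pa_yh(y)\big)\,dy .
\]
Other conventions for the fields, or a common factor in the weights, amount to an affine change of $p$ and an additive constant in $H_u$. They do not affect commutativity.

As in \cite{RS}, the bracket is considered where the surface tension is smooth and the limit shape equation is elliptic. Let $U_u$ be the set of interior points of the strip near which $\tau_u$ is $C^2$ and
\[
\pa_1^2\tau_u>0>\pa_2^2\tau_u .
\]
Since $\pa_1^2\tau=1/\pa_1^2\sigma$ and $\pa_2^2\tau=-\det\Hess\sigma/\pa_1^2\sigma$, these points correspond to the slopes near which $\sigma_u$ is $C^2$ with positive definite Hessian.

\subsection{The composition law}
Recall that $\phi_u=(\pa_2\tau_u,\pa_1\tau_u)$. On $U_u$ its Jacobian is $(\pa_1\pa_2\tau_u)^2-\pa_1^2\tau_u\,\pa_2^2\tau_u>0$, so $\phi_u$ is a local diffeomorphism. Since $|\pa_1\tau_u|\leq\frac12$, its image lies in the interior of the strip.

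\begin{proposition}\label{prop:law}
Let $0<u<v<u_*$ and $U=U_u\cap U_v$. Then $\tau_{v-u}$ is $C^1$ on $\phi_u(U)$, and
\begin{equation}\label{eq:grad}
(\nabla\tau_{v-u})\big(\phi_u(X)\big)=\nabla\tau_v(X),\qquad X\in U .
\end{equation}
Equivalently, (\ref{eq:law}) holds on $U$.
\end{proposition}

\begin{proof}
The function $\tau_{v-u}$ is convex-concave. Hence it is locally Lipschitz inside the strip \cite[Theorem 35.1]{Ro} and differentiable almost everywhere. A locally Lipschitz function whose gradient agrees almost everywhere with a continuous field is $C^1$. So it suffices to prove (\ref{eq:grad}) when $\tau_{v-u}$ is differentiable at $Y=\phi_u(X)$. Put
\[
e=(e_1,e_2)=\nabla\tau_{v-u}(Y)-\nabla\tau_v(X).
\]

Take the lattice with columns $u$ and $v$ in the proportion $1:\eps$, and rows $0$ and $u$ in the proportion $1:\beta$, where $\eps,\beta>0$ are rational. Its vertices have the following parameters:
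\[
\begin{array}{c|cc}
 & \text{column } u & \text{column } v\\ \hline
\text{row } 0 & u & v\\
\text{row } u & 0 & v-u
\end{array}
\]
We have $b>0$ on the columns $v$ and on the rows $0$, so Proposition \ref{prop:mix} applies. Define
\[
G(z)=\tau_u(X-\beta z)+\beta\,\tau_0(Y+z),\qquad K(z)=\tau_v(X-\beta z)+\beta\,\tau_{v-u}(Y+z).
\]
We compute $(1+\eps)(1+\beta)\,\tau\big(\frac{X+\beta Y}{1+\beta}\big)$ for this lattice in two ways. Using b), and then a) for each kind of row, we get $\val(G+\eps K)$. Using a), and then b) for each kind of column, we get $\val G+\eps\val K$, with both terms finite. Hence
\begin{equation}\label{eq:key}
\val(G+\eps K)=\val G+\eps\val K .
\end{equation}

Now compare the terms of order $\eps^2$. By (\ref{eq:tau0}) and the choice of $Y$ we have $\nabla\tau_0(Y)=\nabla\tau_u(X)$, so $\nabla G(0)=0$. Moreover,
\[
S=\Hess G(0)=\beta^2\Hess\tau_u(X)+\beta\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \nabla K(0)=\beta e .
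\]
By Lemma \ref{lem:saddle} in Appendix \ref{app:saddle}, the left side of (\ref{eq:key}) equals
\[
G(0)+\eps K(0)-\tfrac12\,\eps^2\beta^2\,e^TS^{-1}e+o(\eps^2).
\]
The right side is affine in $\eps$. Therefore $e^TS^{-1}e=0$, that is,
\[
\beta\,\big(\pa_2^2\tau_u\,e_1^2-2\,\pa_1\pa_2\tau_u\,e_1e_2+\pa_1^2\tau_u\,e_2^2\big)=2\,e_1e_2 .
\]
This holds for $\beta=1$ and for $\beta=2$, so $e_1e_2=0$ and $\pa_2^2\tau_u\,e_1^2+\pa_1^2\tau_u\,e_2^2=0$. Both coefficients are nonzero, hence $e=0$.
\end{proof}

\subsection{Commuting Hamiltonians}

\begin{theorem}\label{thm:main}
Let $H_u$ and $H_v$ be the Hamiltonians of two 6-vertex models with positive weights and the same $\Delta$. Then $\{H_u,H_v\}=0$ at every $(p,h)$ such that $(p(y),\pa_yh(y))\in U_u\cap U_v$ for all $y$.
\end{theorem}

\begin{proof}
By antisymmetry and Appendix \ref{app:branch} we may assume $0<u<v<u_*$. We have $\delta H_u/\delta p=\pa_1\tau_u$ and $\delta H_u/\delta h=-\pa_y(\pa_2\tau_u)$. Integrating by parts once, and then using (\ref{eq:grad}) and the chain rule, we obtain
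\begin{align*}
\{H_u,H_v\}&=-\int_0^L\Big(\pa_1\tau_v\;\pa_y(\pa_2\tau_u)+\pa_2\tau_v\;\pa_y(\pa_1\tau_u)\Big)\,dy\\
&=-\int_0^L\pa_y\Big[\tau_{v-u}\big(\pa_2\tau_u,\,\pa_1\tau_u\big)\Big]\,dy=0,
\end{align*}
because the function in square brackets is periodic.
\end{proof}

\begin{remark}
We have shown that the form $\pa_1\tau_v\,d(\pa_2\tau_u)+\pa_2\tau_v\,d(\pa_1\tau_u)$ is exact on $U_u\cap U_v$, whether or not this set is simply connected. In particular it is closed:
\[
\pa_1^2\tau_u\;\pa_2^2\tau_v=\pa_1^2\tau_v\;\pa_2^2\tau_u .
\]
This says that $\det\Hess\sigma_u=\det\Hess\sigma_v$ at slopes corresponding to the same $(p,\xi)$, which is the identity that \cite{RS} take from \cite{NK}. By continuity the displayed equation persists at all points of the closure of $U_u\cap U_v$ near which $\tau_u$ and $\tau_v$ are $C^2$. This covers points where the surface tensions are smooth and strictly convex but have a degenerate Hessian.
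\end{remark}

\begin{remark}
The inhomogeneous Hamiltonians of \cite{KRS} have densities $\tau_{u-w(y)}$, with $w$ periodic. The difference of $v-w(y)$ and $u-w(y)$ does not depend on $y$. So, wherever these densities are smooth and satisfy the inequalities defining $U_u$, the same two lines show that these Hamiltonians commute.
\end{remark}

\section*{Conclusion}
The commutativity of the $H_u$ follows from three properties of the model: columns commute, rows commute, and $R(0)$ is the permutation. The function $\tau_{v-u}\circ\phi_u$ plays the role that the matrix $R(v-u)$ plays in the proof that transfer matrices commute. Like \cite{RS}, we work where the surface tension is smooth, and our argument does not determine this region. It also leaves open the conjecture of \cite{RS} that the limit shape equation is completely integrable.

\appendix

\section{The value of a perturbed saddle}\label{app:saddle}

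\begin{lemma}\label{lem:saddle}
Let $G$ and $K$ be convex in $z_1\in\RR$ and concave in $z_2\in I$, where $I$ is an interval containing $0$ in its interior. Suppose that $G$ is $C^2$ near $0$, that $\nabla G(0)=0$, and that $S=\Hess G(0)$ satisfies $S_{11}>0>S_{22}$. Suppose that $K$ is differentiable at $0$ with gradient $k$. Then, as $\eps\downarrow0$,
\[
\val(G+\eps K)=G(0)+\eps K(0)-\tfrac12\,\eps^2\,k^TS^{-1}k+o(\eps^2).
\]
\end{lemma}

\begin{proof}
We may assume $G(0)=K(0)=0$. The functions $Q_\eps(z)=\eps^{-2}(G+\eps K)(\eps z)$ converge uniformly on bounded sets to $Q(z)=\frac12z^TSz+k^Tz$. Let $z^*=-S^{-1}k$ be the critical point of $Q$. Then
\[
\inf_{z_1}Q_\eps(z_1,z_2^*)\leq\val Q_\eps\leq\sup_{z_2}Q_\eps(z_1^*,z_2).
\]
The function $Q(\cdot,z_2^*)$ has a strict minimum at $z_1^*$. By convexity, for small $\eps$ the infimum on the left is attained in $[z_1^*-1,z_1^*+1]$, and so it tends to $Q(z^*)=-\frac12k^TS^{-1}k$. The supremum on the right has the same limit, by concavity.
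\end{proof}

\section{The weights with $\Delta\geq1$ and $b>a$}\label{app:branch}

Reversing all vertical spins and reflecting the lattice in a horizontal line exchanges $a$ with $b$, and turns $\tau(p,\xi)$ into $\tau(-p,\xi)$. The substitution $p\to-p$ only changes the sign of the bracket. So if both models in Theorem \ref{thm:main} have $b>a$, the claim reduces to the case $a>b$.

Suppose that one model has $a>b$, with parameter $u>0$, and that the other has $b>a$. The weights of the second are proportional to $(-a(v),-b(v),1)$ for some $v$ in the negative half-line on which $a(v)<0$. This half-line also contains $v-u$. Define $\tau_v$ and $\tau_{v-u}$ by these positive weights.

In the lattice of Proposition \ref{prop:law}, this multiplies the weight of each vertex on a column $v$ by $-4\eta_S\eta_N$. The transfer matrix of such a column changes by the factor $(-1)^N$. Up to a sign, the transfer matrices of all rows are conjugated by one diagonal matrix, the product of $2\eta$ over the columns $v$. So columns still commute and rows still commute. The proofs of Propositions \ref{prop:mix} and \ref{prop:law} and of Theorem \ref{thm:main} then apply without change.

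\end{document}
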